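# Veech's theorem of higher order for non-abelian group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu and Ye extended Veech's description of the regionally proximal relation to the relations $\mathbf{RP}^{[d]}$ of minimal actions of abelian groups. We prove their theorem for minimal actions of an arbitrary group that preserve a probability measure or satisfy the Bronstein condition. This covers all minimal actions of amenable groups. Moreover, the limit points in the theorem can be prescribed in a residual set of cubes. Under the same hypotheses we show that $\mathbf{RP}^{[d]}$ is an equivalence relation, which answers a question of Glasner, Gutman and Ye. Without the hypotheses, the theorem holds at a residual set of points but can fail at others, already for $d=1$.

## 1. Introduction

### 1.1 Definitions

Let $G$ be any group, with identity $e$. A *flow* is a compact Hausdorff space on which $G$ acts by homeomorphisms. We consider two classical conditions on a minimal flow $X$.

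* **(M)** $X$ has an invariant Borel probability measure. This always holds if $G$ is amenable.
* **(B)** The minimal points are dense in $X\times X$. This is the Bronstein condition.

Fix $d\ge1$, and put $Q=\{0,1\}^d$ and $Q_*=Q\setminus\{\mathbf 0\}$. For a set $S$ let $S^{[d]}=S^Q$. For $s,t\in S$, write $s^{[d]}$ for the constant configuration, and $(s,t_*)$ for the configuration equal to $s$ at $\mathbf 0$ and to $t$ elsewhere.

Let $F_i=\{\epsilon\in Q:\epsilon_i=1\}$, and let $[g]_i\in G^{[d]}$ equal $g$ on $F_i$ and $e$ elsewhere. The *face group* $\mathcal F\le G^{[d]}$ is generated by all the $[g]_i$. For a flow $X$ and $x\in X$, put
$$
W=\overline{\{(fa^{[d]},fb^{[d]}):f\in\mathcal F,\ a,b\in X\}},\qquad
W_x=\overline{\{(fx^{[d]},fb^{[d]}):f\in\mathcal F,\ b\in X\}} .
$$
Following Glasner, Gutman and Ye [GGY, §8.2], define
$$
(x,y)\in\mathbf{RP}^{[d]}\iff ((x,\mathbf a),(y,\mathbf a))\in W\ \text{ for some }\mathbf a\in X^{Q_*}.
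$$
This relation is closed and invariant, and factor maps send it into the corresponding relation of the factor. For $d=1$ it is the classical regionally proximal relation. For abelian $G$ it is the relation of Host, Kra and Maass [HKM].

We also use a strong version, in which $x$ is not perturbed:
$$
(x,y)\in\mathbf{SRP}^{[d]}\iff ((x,y_*),y^{[d]})\in W_x .
$$
Explicitly, for every neighbourhood $U$ of $y$ there are $f\in\mathcal F$ and $y'\in U$ with $f_\epsilon x,\,f_\epsilon y'\in U$ for all $\epsilon\in Q_*$. Clearly $\mathbf{SRP}^{[d]}\subseteq\mathbf{RP}^{[d]}$.

### 1.2 Previous results

**Order one.** For minimal metric flows of abelian groups, Veech [V1] characterized the regionally proximal pairs $(x,y)$ by the existence of $g_n\in G$ and $z\in X$ with $g_nx\to z$ and $g_n^{-1}z\to y$. For general groups, $\mathbf{RP}^{[1]}$ is an equivalence relation under (B), by Veech [V2], and under (M), by McMahon [M2]. Auslander, Greschonig and Nagar [AGN, Theorem 13] proved Veech's characterization under (M). They left open whether it can fail in a general minimal flow.

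**Higher order, abelian groups.** Extending [HKM], Shao and Ye [SY] proved that $\mathbf{RP}^{[d]}$ is an equivalence relation on every minimal flow. Qiu and Ye [QY] proved the order $d$ version of Veech's characterization.

**Higher order, non-abelian groups.** In [GGY], a larger relation $\mathbf{NRP}^{[d]}$ is shown to be an equivalence relation. Veech's characterization fails for that relation: when $A_5$ acts on itself, $\mathbf{NRP}^{[d]}=X\times X$ although the action is isometric. For $\mathbf{RP}^{[d]}$ itself, [GGY, Question 10.5] asks whether it is an equivalence relation for $d\geq 2$ when $G$ is amenable or (B) holds. Álvarez and Donoso [AD] and Álvarez [Al] described $\mathbf{RP}^{[d]}$ algebraically for $\mathbb Z$ and for abelian groups respectively. The extension of that description to (B) is left open in [Al].

### 1.3 New results

**Theorem A.** *Let $X$ be a minimal flow of an arbitrary group, satisfying (M) or (B). For every $d\ge1$, $\mathbf{RP}^{[d]}$ is an equivalence relation and $\mathbf{RP}^{[d]}=\mathbf{SRP}^{[d]}$.*

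This answers both cases of [GGY, Question 10.5]. Metrizability is not assumed.

Put $\mathcal C_x=\overline{\mathcal Fx^{[d]}}\subseteq X^{[d]}$. For a sequence $f^n\in\mathcal F$ and points $z_\epsilon\in X$ ($\epsilon\in Q_*$), consider the condition
$$
f^n_\epsilon x\to z_\epsilon,\qquad f^n_\epsilon(f^n_{\mathbf 1})^{-1}z_{\mathbf 1}\to z_\epsilon\quad(\epsilon\in Q_*),\qquad (f^n_{\mathbf 1})^{-1}z_{\mathbf 1}\to y. \tag{V}
$$

**Theorem B.** *Let $X$ be a minimal metric flow of an arbitrary group, satisfying (M) or (B). Let $d\geq1$ and $x\in X$. There is a dense $G_\delta$ set $\mathcal Z_x\subseteq\mathcal C_x$ such that, for every $y\in X$, the following are equivalent.*

1. *$(x,y)\in\mathbf{RP}^{[d]}$.*
2. *(V) holds for some sequence $f^n\in\mathcal F$ and some points $z_\epsilon$.*
3. *For every $\mathbf z=(z_\epsilon)\in\mathcal Z_x$, (V) holds for some sequence $f^n\in\mathcal F$.*

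If $G$ is abelian, the elements of $\mathcal F$ are the configurations $f_\epsilon=\vec g\cdot\epsilon=\prod_i g_i^{\epsilon_i}$, and $f_{\mathbf 1-\epsilon}f_{\mathbf 1}^{-1}=(\vec g\cdot\epsilon)^{-1}$. So in that case (1)⇔(2) is exactly the theorem of [QY]. Statement (3) strengthens that theorem even for $G=\mathbb Z$: a generic cube serves as the limit, and the same cube serves for all $y$.

**Theorem C.**

*(a) In every minimal metric flow, the conclusion of Theorem B holds for a residual set of points $x$.*

*(b) There is a minimal action of a countable group on the Cantor set with the following properties. No $\mathbf{RP}^{[d]}$ is transitive. Also, there are a pair $(x,y)\in\bigcap_d\mathbf{RP}^{[d]}$ and a neighbourhood $U$ of $y$ such that statement (2) fails for $(x,y')$, for every $y'\in U$ and every $d$.*

Thus the hypotheses of Theorems A and B cannot be dropped. For $d=1$, part (b) is a counterexample of the kind asked about in [AGN].

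### 1.4 Method

The main difficulty is to replace a cube of group elements whose $\mathbf 0$-coordinate moves $x$ slightly by one whose $\mathbf 0$-coordinate is exactly $e$, while keeping a recurrence property. Lemma 2.2 does this by writing the required element as a quotient of two recurrent elements. Sections 3 and 4 use it to settle case (B). Section 5 reduces case (M) to a distal factor.

Several ideas are borrowed. Describing regional proximality by a subgroup of the Ellis group is classical for $d=1$ and appears in [AD, Al] for higher orders. Lemma 2.4 is a form of the unique minimal subsystem theorem of [SY, GGY]. The semicontinuity argument in Lemma 5.5 adapts McMahon's [M2]. Proposition 6.1 is a Baire category version, for cubes, of the nested open sets argument in [AGN]. The example in Theorem C is modelled on McMahon's example [M1] of a non-transitive regionally proximal relation.

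## 2. Semigroup tools

We use the following standard facts; see [Au].

Give $G$ the discrete topology. Then $\beta G$ is a compact semigroup in which $p\mapsto pq$ (for $q\in\beta G$) and $p\mapsto gp$ (for $g\in G$) are continuous. It acts on every flow, the maps $p\mapsto px$ are continuous, and factor maps commute with the action. Every nonempty compact Hausdorff semigroup with continuous right multiplications contains an idempotent.

Fix a minimal left ideal $M\subseteq\beta G$, and let $J$ be its set of idempotents. Then:

* $M$ is a minimal flow, and $mv=m$ for all $m\in M$ and $v\in J$.
* $M$ is the disjoint union of the groups $\Gamma_v=vM$, $v\in J$. The identity of $\Gamma_v$ is $v$.
* A point $x$ of a flow is minimal if and only if $vx=x$ for some $v\in J$. Its orbit closure is then $Mx$.

The inverse of an element of $M$ is always taken in the group $\Gamma_v$ containing it.

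Constant configurations normalize $\mathcal F$, so $\mathcal H=\{fg^{[d]}:f\in\mathcal F,\ g\in G\}$ is a group, and $\mathcal F=\{h\in\mathcal H:h_{\mathbf 0}=e\}$. Let $E=(\beta G)^{[d]}$, with coordinatewise multiplication and coordinatewise action on $X^{[d]}$. The closures $\overline{\mathcal F}\subseteq\overline{\mathcal H}$ are subsemigroups of $E$. Closed $\mathcal F$-invariant sets, such as $W$ and $W_x$, are $\overline{\mathcal F}$-invariant, and similarly for $\mathcal H$.

For $p\in\beta G$ we have $p^{[d]}\in\overline{\mathcal H}$ and $[p]_i\in\overline{\mathcal F}$. Hence, for every idempotent $v$,
$$
\tilde v:=(e,v_*)=[v]_1\cdots[v]_d\in\overline{\mathcal F}.
$$
If $(a,b)$ is a proximal pair, then $va=vb$ for some idempotent $v\in\beta G$. Applying $\tilde v$ to $(a^{[d]},b^{[d]})$ gives $(a,b)\in\mathbf{RP}^{[d]}$. In particular,
$$
(a,va)\in\mathbf{RP}^{[d]}\qquad(a\in X,\ v\in J). \tag{2.1}
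$$

For a configuration $\mathbf s$, define $\phi_i\mathbf s$, $\psi_i\mathbf s$ and $\rho_i\mathbf s$ as follows. Their value at $\epsilon$ is $s_{\epsilon'}$, where $\epsilon'$ is $\epsilon$ with its $i$-th digit replaced by $0$, by $1$ and by $1-\epsilon_i$ respectively. These maps are continuous endomorphisms of $E$. They preserve $\mathcal H$, as one checks on generators.

Define $\sigma_i:\mathcal H\to\mathcal F$ by $\sigma_ih=h\,(h_{\mathbf 0}^{-1})^{[d]}\,[h_{\mathbf 0}]_i$. That is,
$$
(\sigma_ih)_\epsilon=\begin{cases}h_\epsilon,&\epsilon\in F_i,\\ h_\epsilon h_{\mathbf 0}^{-1},&\epsilon\notin F_i.\end{cases}
$$
Note that $\sigma_ih$ and $\sigma_i\phi_ih$ agree off $F_i$.

In the next three lemmas, $u\in J$ and $\Gamma=\Gamma_u$. If $\mathbf k\in\Gamma^{[d]}$ has $k_{\mathbf 0}=u$, let $\tilde{\mathbf k}$ be $\mathbf k$ with its $\mathbf 0$-coordinate replaced by $e$. The map $\mathbf k\mapsto\tilde{\mathbf k}$ is multiplicative. We say that $\mathbf k$ is *supported on $F_i$* if $k_\epsilon=u$ for all $\epsilon\notin F_i$.

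**Lemma 2.1.** *Let $\Sigma\subseteq E$ be a closed subsemigroup.*

*(a) If $u^{[d]}\in\Sigma$, then $\Sigma\cap\Gamma^{[d]}=u^{[d]}\Sigma u^{[d]}$ is a subgroup of $\Gamma^{[d]}$.*

*(b) If $\tilde u\in\Sigma\subseteq\overline{\mathcal F}$, then $\tilde u\Sigma\tilde u$ is a subgroup of $\{e\}\times\Gamma^{Q_*}$.*

*Proof.* Only inverses need checking. In (a), let $\mathbf k\in\Sigma\cap\Gamma^{[d]}$. The compact semigroup $\Sigma\mathbf k$ contains an idempotent $\mathbf s\mathbf k$, whose coordinates lie in $J$. Therefore $(u^{[d]}\mathbf su^{[d]})\mathbf k=u^{[d]}\mathbf s\mathbf k=u^{[d]}$. Part (b) is the same argument on the coordinates in $Q_*$. ∎

**Lemma 2.2.** *Let $\Sigma\subseteq\overline{\mathcal F}$ be a closed subsemigroup containing $\tilde u$, and let $\mathbf k\in\Gamma^{[d]}$ be supported on $F_i$. Suppose that a net $h^j\in\mathcal H$ satisfies*
$$
h^j\to\mathbf k,\qquad\sigma_ih^j\to\mathbf p,\qquad\sigma_i\phi_ih^j\to\mathbf p'.
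$$
*If $\mathbf r\mathbf p,\ \mathbf r\mathbf p'\in\Sigma$ for some $\mathbf r\in\overline{\mathcal F}$, then $\tilde{\mathbf k}\in\Sigma$.*

*Proof.* Off $F_i$ we have $p_\epsilon=p'_\epsilon$. On $F_i$ we have $p_\epsilon=k_\epsilon$ and $p'_\epsilon=u$. Hence $\mathbf p\tilde u=\mathbf p'\tilde u\tilde{\mathbf k}$, and so
$$
\tilde u\mathbf r\mathbf p\tilde u=(\tilde u\mathbf r\mathbf p'\tilde u)\,\tilde{\mathbf k}.
$$
Now apply Lemma 2.1(b). ∎

**Lemma 2.3.** *Let $K\le\Gamma^{[d]}$ be invariant under all $\phi_i$. Every $\mathbf k\in K$ with $k_{\mathbf 0}=u$ is a product of elements of $K$, each supported on some $F_i$.*

*Proof.* Put $\mathbf k^0=\mathbf k$ and $\mathbf k^i=\phi_i\mathbf k^{i-1}$, so that $\mathbf k^d=u^{[d]}$. The element $\mathbf k^{i-1}(\mathbf k^i)^{-1}$ is supported on $F_i$, and the product of these elements for $i=1,\dots,d$ is $\mathbf k$. ∎

**Lemma 2.4.** *(a) For every $\mathbf m\in\overline{\mathcal H}\cap M^{[d]}$ there is $\mathbf r\in\overline{\mathcal F}$ with $\mathbf r\mathbf m=m_{\mathbf 0}^{[d]}$.*

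*(b) Let $X$ be minimal and $\mathbf c\in\overline{\{fa^{[d]}:f\in\mathcal F,\ a\in X\}}$. Then $\mathbf r\mathbf c=c_{\mathbf 0}^{[d]}$ for some $\mathbf r\in\overline{\mathcal F}$. In particular, every $\mathcal C_x$ is $\mathcal F$-minimal.*

*Proof.* (a) Choose $u\in J$ with $m_{\mathbf 0}\in\Gamma_u$. The element $\mathbf k=m_{\mathbf 0}^{[d]}(u^{[d]}\mathbf m)^{-1}$ lies in the group $\overline{\mathcal H}\cap\Gamma_u^{[d]}$ and has $k_{\mathbf 0}=u$. Lemmas 2.3 and 2.2, with $\Sigma=\overline{\mathcal F}$, give $\tilde{\mathbf k}\in\overline{\mathcal F}$. Take $\mathbf r=\tilde{\mathbf k}$.

(b) Fix $o\in X$. The set $(\overline{\mathcal H}\cap M^{[d]})\,o^{[d]}$ is closed and contains every $fa^{[d]}$. So it contains $\mathbf c$, and (a) applies. ∎

## 3. A normal subgroup of the Ellis group

Fix $u\in J$ and put $\Gamma=\Gamma_u$. For $\mathcal A\in\{\mathcal F,\mathcal H\}$ define
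$$
\mathcal W_u^{\mathcal A}=\overline{\{(h,h\gamma^{[d]}):h\in\mathcal A,\ \gamma\in\Gamma\}}\subseteq\overline{\mathcal A}\times(\overline{\mathcal H}\cap M^{[d]}),
\qquad
\Sigma_u^{\mathcal A}=\{\mathbf p:(\mathbf p,u^{[d]})\in\mathcal W_u^{\mathcal A}\}.
$$
By continuity,
$$
(\mathbf p,\mathbf m)\in\mathcal W_u^{\mathcal A},\quad \mathbf r\in\overline{\mathcal A},\quad \gamma\in\Gamma\quad\Longrightarrow\quad(\mathbf r\mathbf p,\ \mathbf r\mathbf m\gamma^{[d]})\in\mathcal W_u^{\mathcal A}. \tag{3.1}
$$

Let $\mathbf q\in\Sigma_u^{\mathcal A}$. By (3.1), $(h\mathbf q,h\gamma^{[d]})\in\mathcal W_u^{\mathcal A}$ for all $h\in\mathcal A$ and $\gamma\in\Gamma$. So the continuous map $(\mathbf p,\mathbf m)\mapsto(\mathbf p\mathbf q,\mathbf m)$ sends $\mathcal W_u^{\mathcal A}$ into itself. Hence $\Sigma_u^{\mathcal A}$ is a closed semigroup. Applying (3.1) to $(e^{[d]},u^{[d]})$ shows that $\tilde u\in\Sigma_u^{\mathcal F}$, and that $\gamma^{[d]}\in\Sigma_u^{\mathcal H}$ for all $\gamma\in\Gamma$.

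Thus $K_u=\Sigma_u^{\mathcal H}\cap\Gamma^{[d]}$ is a group containing the constant configurations. It is invariant under $\phi_i,\psi_i,\rho_i$, because $\mathcal W_u^{\mathcal H}$ is. Put
$$
H_u=\{\alpha\in\Gamma:(\alpha,u_*)\in K_u\}.
$$
Conjugating by constant configurations shows that $H_u$ is a normal subgroup of $\Gamma$. Applying the reflections $\rho_i$ and multiplying shows that $H_u^{[d]}\subseteq K_u$.

**Proposition 3.1.** *Let $Y$ be a minimal flow satisfying (B). If $(x,y)\in\mathbf{RP}^{[d]}(Y)$, then $uy\in H_u\,ux$.*

*Proof.* Put $o=ux$. The set
$$
C=\{(\mathbf po^{[d]},\mathbf mo^{[d]}):(\mathbf p,\mathbf m)\in\mathcal W_u^{\mathcal H}\}
$$
is closed and $\mathcal H$-invariant. A minimal pair $(a,b)\in Y^2$ is fixed by some $v\in J$, so $(a,b)=(po,qo)$ with $p,q\in\Gamma_v$. Then $q=p\gamma$ for $\gamma=up^{-1}q\in\Gamma$, and hence $(a^{[d]},b^{[d]})\in C$. By (B) this holds for all pairs $(a,b)$. So $C$ contains the set $W$ of the flow $Y$.

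Consequently there is $(\mathbf p,\mathbf m)\in\mathcal W_u^{\mathcal H}$ with
$$
p_{\mathbf 0}o=x,\qquad m_{\mathbf 0}o=y,\qquad p_\epsilon o=m_\epsilon o\quad(\epsilon\in Q_*).
$$
By Lemma 2.1, $\mathbf r=(u^{[d]}\mathbf m)^{-1}$ lies in $\overline{\mathcal H}$. Since $\mathbf r\mathbf m=u^{[d]}$, (3.1) gives $\mathbf k:=\mathbf r\mathbf pu^{[d]}\in K_u$. We have $r_{\mathbf 0}uy=o$, and
$$
k_{\mathbf 0}o=r_{\mathbf 0}o,\qquad k_\epsilon o=o\quad(\epsilon\in Q_*). \tag{3.2}
$$

For $i=1,\dots,d$ in turn, replace $\mathbf k$ by $\mathbf k(\psi_i\mathbf k)^{-1}\in K_u$. This preserves (3.2), because all coordinates of $\psi_i\mathbf k$ fix $o$. After step $i$, the configuration equals $u$ on $F_1\cup\dots\cup F_i$. We end with $(\beta,u_*)\in K_u$, where $\beta o=r_{\mathbf 0}o$. Thus $\beta\in H_u$, and by normality
$$
uy=r_{\mathbf 0}^{-1}o=r_{\mathbf 0}^{-1}\beta^{-1}r_{\mathbf 0}\,o\in H_u\,o. \qquad∎
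$$

Call $u\in J$ *special* if $u\in\overline{mM}$ for every $m\in\overline{uM}$. Note that $mM=m\Gamma_u$, since $mu=m$.

**Lemma 3.2.** *If $X$ is minimal, the union of the sets $uX$ over all special $u$ is dense in $X$.*

*Proof.* By Zorn's lemma, choose $N\subseteq M$ minimal among the nonempty closed sets satisfying $NM\subseteq N$. Then $\overline{mM}=N$ for every $m\in N$. If $m\in N\cap\Gamma_u$, then $u=mm^{-1}\in N$. Hence $\overline{uM}=N$, and $u$ is special.

Each translate $gN$ has the same minimality property. So for $m\in N$ and $x\in X$, every point of the dense orbit $Gmx$ lies in $uX$ for some special $u$. ∎

**Proposition 3.3.** *If $u$ is special and $\alpha\in H_u$, then $(e,\alpha_*)\in\Sigma_u^{\mathcal F}$.*

*Proof.* We have $(u,\alpha_*)\in K_u$. By Lemma 2.3, it suffices to prove $\tilde{\mathbf k}\in\Sigma_u^{\mathcal F}$ for each $\mathbf k\in K_u$ supported on some $F_i$.

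Choose $h^j\in\mathcal H$ and $\gamma_j\in\Gamma$ with $(h^j,h^j\gamma_j^{[d]})\to(\mathbf k,u^{[d]})$. Passing to a subnet, assume
$$
\sigma_ih^j\to\mathbf p,\qquad\sigma_i\phi_ih^j\to\mathbf p',\qquad(\sigma_ih^j)\gamma_j^{[d]}\to\mathbf m .
$$
Then also $(\sigma_i\phi_ih^j)\gamma_j^{[d]}\to\mathbf m$. Indeed, this net agrees with $(\sigma_ih^j)\gamma_j^{[d]}$ off $F_i$, and on $F_i$ all coordinates of both nets tend to $u$. So $(\mathbf p,\mathbf m)$ and $(\mathbf p',\mathbf m)$ lie in $\mathcal W_u^{\mathcal F}$.

Since $m_{\mathbf 0}=\lim\gamma_j\in\overline{uM}$ and $u$ is special, there is a net $\delta_l\in\Gamma$ with $m_{\mathbf 0}\delta_l\to u$. Let $\mathbf n$ be a cluster point of $\mathbf m\delta_l^{[d]}$. Then $n_{\mathbf 0}=u$, and $(\mathbf p,\mathbf n),(\mathbf p',\mathbf n)\in\mathcal W_u^{\mathcal F}$ by (3.1).

Lemma 2.4(a) gives $\mathbf r\in\overline{\mathcal F}$ with $\mathbf r\mathbf n=u^{[d]}$. Thus $\mathbf r\mathbf p,\ \mathbf r\mathbf p'\in\Sigma_u^{\mathcal F}$, and Lemma 2.2 finishes the proof. ∎

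## 4. A criterion, and the Bronstein case

**Proposition 4.1.** *Let $\pi:X\to Y$ be a factor map of minimal flows, where $Y$ satisfies (B). Suppose that*
$$
((x,x'_*),z^{[d]})\in W_x\qquad\text{for all }x,x',z\in X\text{ with }\pi x=\pi x'. \tag{$\star$}
$$
*Then $\mathbf{RP}^{[d]}(X)=\mathbf{SRP}^{[d]}(X)$, and this is an equivalence relation.*

*Proof.* Write $x\sim y$ if $u\pi y\in H_u\,u\pi x$ for every $u\in J$. This is an equivalence relation on $X$, because each $H_u$ is a group acting on $uY$. By Proposition 3.1 it contains $\mathbf{RP}^{[d]}(X)$. It remains to show that $x\sim y$ implies $(x,y)\in\mathbf{SRP}^{[d]}(X)$.

*Step 1. If $x\sim y'$, $u$ is special and $z\in uX$, then $((x,(uy')_*),z^{[d]})\in W_x$.*

Choose $\alpha\in H_u$ with $u\pi y'=\alpha\pi x$, and $v\in J$ with $vx=x$. Put $x'=v\alpha^{-1}y'$. Then $\pi x'=vu\pi x=\pi x$ and $\alpha x'=uy'$. By $(\star)$,
$$
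\big(f(x,x'_*),\ f\gamma^{[d]}z^{[d]}\big)\in W_x\qquad(f\in\mathcal F,\ \gamma\in\Gamma_u).
$$
By Proposition 3.3 we may let $(f,f\gamma^{[d]})$ tend to $((e,\alpha_*),u^{[d]})$. This proves Step 1.

*Step 2.* Let $x\sim y$. By Lemma 3.2 there is a net of special idempotents $u_j$ and points $z_j\in u_jX$ with $z_j\to y$. We may assume that $u_j\to q\in M$. Choose $w\in J$ with $wy=y$, and put $y'=(wq)^{-1}y$, so that $wqy'=y$.

By (2.1), the pairs $(y',u_jy')$ lie in the closed relation $\mathbf{RP}^{[d]}$. Hence so does their limit $(y',qy')$. By (2.1) again, so does $(qy',y)$. Therefore $y'\sim qy'\sim y\sim x$.

Apply Step 1 to $y'$, $u_j$ and $z_j$, and pass to the limit. This gives
$$
((x,(qy')_*),y^{[d]})\in W_x .
$$
Applying $\tilde w$ gives $((x,y_*),y^{[d]})\in W_x$, as required. ∎

The identity map satisfies $(\star)$. This proves Theorem A under (B).

## 5. Invariant measures

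Theorem A under (M) follows from Proposition 4.1 and the next result.

**Proposition 5.1.** *If a minimal flow $X$ satisfies (M), there is a factor map $\pi:X\to Y$ satisfying $(\star)$ such that every point of $Y\times Y$ is minimal.*

All measures below are Radon probability measures, with the weak* topology, and $L^2$ spaces are real. We write $A\subseteq_\lambda B$ for $\lambda(A\setminus B)=0$. By the Riesz representation theorem, (M) gives an invariant Radon measure $\mu$ on $X$. It has full support by minimality.

### 5.1 Recurrence and a family of couplings

The first lemma is the usual idempotent proof of Poincaré recurrence. We need it for measures that are not invariant.

**Lemma 5.2.** *Let $\lambda$ be a measure on a flow, and let $v\in J$ satisfy $v\lambda=\lambda$. For every open set $O$ and every $A\subseteq G$ belonging to the ultrafilter $v$,*
$$
O\subseteq_\lambda\bigcup_{g\in A}g^{-1}O .
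$$

*Proof.* For continuous $\xi$, let $P\xi$ be the weak limit of $\xi\circ g$ in $L^2(\lambda)$ as $g\to v$. Then $\|P\xi\|^2\le\int\xi^2\,d(v\lambda)=\|\xi\|^2$. So $P$ extends to an order-preserving contraction of $L^2(\lambda)$ with $P1=1$. As $P$ is weakly continuous and $vv=v$,
$$
P^2\xi=\lim_{g\to v}\lim_{g'\to v}\xi\circ(gg')=P\xi .
$$
An idempotent contraction is an orthogonal projection, so $P$ is one.

Let $C$ be a compact subset of $O\setminus\bigcup_{g\in A}g^{-1}O$, and choose a continuous $\xi$ with $1_C\le\xi\le1_O$. For $g\in A$, the function $\xi\circ g$ vanishes on $C$. Hence
$$
0=\langle P\xi,1_C\rangle\ge\langle P1_C,1_C\rangle=\|P1_C\|^2\ge\lambda(C)^2 .
$$
Inner regularity finishes the proof. ∎

Let $Z=X^{\mathbb N}$, with the invariant, fully supported product measure $\nu=\mu^{\mathbb N}$. The group $G\times G$ acts on $Z^2$ and on measures on $Z^2$. Let $\nu_\Delta$ be the copy of $\nu$ on the diagonal of $Z^2$, and put
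$$
\lambda_p=\lim_{g\to p}\,(e,g)\nu_\Delta,\qquad\Lambda=\{\lambda_p:p\in M\}.
$$

**Lemma 5.3.** *The set $\Lambda$ is compact and $G\times G$-invariant. For $v\in J$ and $\lambda\in\Lambda$,*
$$
\lim_{g\to v}(e,g)\lambda=\lim_{g\to v}(g,g)\lambda=\lambda .
$$
*Moreover, $\lambda_v(B\times B)>0$ for every nonempty open $B\subseteq Z$.*

*Proof.* This is the Jacobs–de Leeuw–Glicksberg argument. On $L^2(\nu)$ put $T_g\xi=\xi\circ g^{-1}$, and let $T_p=\lim_{g\to p}T_g$ in the weak operator topology. Then $T_{pq}=T_pT_q$, and
$$
\int\xi\otimes\eta\,d\lambda_p=\langle T_p\xi,\eta\rangle\qquad(\xi,\eta\in C(Z)).
$$
This identifies $\Lambda$ homeomorphically with the compact set $\mathcal K=\{T_p:p\in M\}$.

The operators $T_v$, $v\in J$, are orthogonal projections with $T_vT_w=T_v$ for all $v,w\in J$. So they all equal one projection $\Pi$, and $\mathcal K$ is a group with identity $\Pi$. Its elements vanish on $\ker\Pi$. On the range of $\Pi$ they are contractions with contractive inverses, hence orthogonal operators. The weak and strong operator topologies therefore agree on $\mathcal K$, and $\mathcal K$ is a topological group.

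Put $\kappa(g)=T_g\Pi=T_{gv}\in\mathcal K$. Then $T_g\Pi=\Pi T_g\Pi$ for all $g$, and taking adjoints shows that $\Pi$ commutes with every $T_g$. So $(g,g')$ acts on $\Lambda\cong\mathcal K$ by
$$
T\mapsto T_{g'}TT_g^{-1}=\kappa(g')\,T\,\kappa(g)^{-1}.
$$
Since $\kappa(g)\to\Pi$ as $g\to v$, the invariance and the two limits follow.

Finally, choose a nonzero continuous $\xi$ with $0\le\xi\le1_B$. Then $\lambda_v(B\times B)\ge\|\Pi\xi\|^2\ge(\int\xi\,d\nu)^2>0$. ∎

### 5.2 A semigroup of recurrent cubes

To use Lemma 2.2 we must control the elements $h_\epsilon h_{\mathbf 0}^{-1}$ and $h_\epsilon$ together. For $h\in\mathcal H$ and open sets $O\subseteq Z^2$ and $\mathcal O\subseteq E$, put
$$
\hat h_\epsilon=(h_\epsilon h_{\mathbf 0}^{-1},\,h_\epsilon)\in G\times G,\qquad
O^h=\bigcap_{\epsilon\in Q}\hat h_\epsilon^{-1}O,\qquad
O^{\mathcal O}=\bigcup_{h\in\mathcal H\cap\mathcal O}O^h .
$$
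Let $\Theta$ be the set of $\mathbf p\in E$ such that
$$
O\subseteq_\lambda O^{\mathcal O}\quad\text{for all }\lambda\in\Lambda,\text{ all open }O\subseteq Z^2\text{ and all open }\mathcal O\ni\mathbf p .
$$

**Lemma 5.4.** *(a) Let $\mathbf q\in\Theta$, let $\mathcal O\subseteq E$ be open, and put $\mathcal O'=\{\mathbf p:\mathbf p\mathbf q\in\mathcal O\}$. Then $O^{\mathcal O'}\subseteq_\lambda O^{\mathcal O}$ for all $\lambda\in\Lambda$ and all open $O$.*

*(b) $\Theta$ is a closed semigroup. It contains $v^{[d]}$ and $\tilde v$ for all $v\in J$. It is invariant under each $\phi_i$, and under conjugation by $g^{[d]}$ for each $g\in G$.*

*Proof.* (a) Let $h\in\mathcal H\cap\mathcal O'$ and put $\tau=(h_{\mathbf 0},e)$. For $k\in\mathcal H$, direct computation gives
$$
\widehat{(hk)}_\epsilon=\hat h_\epsilon\,\tau\,\hat k_\epsilon\,\tau^{-1},
\qquad\text{and hence}\qquad
\tau\big((\tau^{-1}O^h)^k\big)\subseteq O^{hk}.
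$$
Apply the definition of $\mathbf q\in\Theta$ to the measure $\tau^{-1}\lambda\in\Lambda$, the open set $\tau^{-1}O^h$ and the neighbourhood $h^{-1}\mathcal O$ of $\mathbf q$. Translating the result by $\tau$ gives $O^h\subseteq_\lambda O^{\mathcal O}$. Every compact subset of $O^{\mathcal O'}$ is covered by finitely many such sets $O^h$, so (a) follows from inner regularity.

(b) Closedness is immediate from the definition, and (a) shows that $\Theta$ is a semigroup.

For $h=g^{[d]}$ we have $O^h=(e,g)^{-1}O$. For $h=[g]_i$ we have $O^h=O\cap(g,g)^{-1}O$. By Lemma 5.3, Lemma 5.2 applies to every $\lambda\in\Lambda$, for both actions $g\mapsto(e,g)$ and $g\mapsto(g,g)$ on $Z^2$. It gives $v^{[d]},[v]_i\in\Theta$, and therefore $\tilde v\in\Theta$.

Invariance under $\phi_i$ follows from $O^{\phi_ih}\supseteq O^h$. Conjugating $h$ by $g^{[d]}$ conjugates every $\hat h_\epsilon$ by $(g,g)$, which preserves $\Lambda$. This gives the last assertion. ∎

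**Lemma 5.5.** *The relation*
$$
R=\{(a,b)\in M^2:\ \mathbf pa^{[d]}=(a,b_*)\text{ for some }\mathbf p\in\Theta\}
$$
*is $G$-invariant and closed.*

*Proof.* Invariance follows from the conjugation invariance of $\Theta$. Also, $(a,b)\in R$ implies $(am,bm)\in R$ for every $m\in M$.

Let $(a_j,b_j)\in R$ converge to $(a,b)$. Multiplying on the right by $a^{-1}$ now, and by $a$ at the end, we may assume $a=v\in J$. It then suffices to show that $(v,b_*)\in\Theta$.

Fix $\lambda\in\Lambda$, an open set $O\subseteq Z^2$, and an open set $\mathcal O\ni(v,b_*)$. For $m\in M$ define
$$
\lambda^m=\lim_{g\to m}(e,g)\lambda\in\Lambda,\qquad
\Omega(m)=\bigcup\{O^h:h\in\mathcal H,\ hm^{[d]}\in\mathcal O\}.
$$
The set $\{(m,\zeta):\zeta\in\Omega(m)\}$ is open in $M\times Z^2$, and $m\mapsto\lambda^m$ is continuous. So the functions
$$
\Phi(m)=\lambda^m(\Omega(m)),\qquad\Psi(m)=\lambda^m(\Omega(m)\cup O)
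$$
are lower semicontinuous.

From $\widehat{(hg^{[d]})}_\epsilon=\hat h_\epsilon\,(e,g)$ we get $\Omega(gm)=(e,g)\Omega(m)$. Also $\lambda^{gm}=(e,g)\lambda^m$. Thus $\Phi$ is invariant. Its sublevel sets are closed invariant subsets of the minimal flow $M$, so $\Phi$ is constant.

For large $j$ we have $(a_j,(b_j)_*)\in\mathcal O$, so the open set $\{\mathbf p:\mathbf pa_j^{[d]}\in\mathcal O\}$ meets $\Theta$. By the definition of $\Theta$, it follows that $\Psi(a_j)=\Phi(a_j)$. Hence
$$
\Psi(v)\le\liminf_j\Psi(a_j)=\Phi(v).
$$
Since $\lambda^v=\lambda$, this says that $O\subseteq_\lambda\Omega(v)$. Lemma 5.4(a), with $\mathbf q=v^{[d]}$, gives $\Omega(v)\subseteq_\lambda O^{\mathcal O}$. So $(v,b_*)\in\Theta$. ∎

### 5.3 Proof of Proposition 5.1

Fix $u\in J$. By Lemma 2.1, $D=\{\alpha\in\Gamma_u:(u,\alpha_*)\in\Theta\}$ is a group. So
$$
R_X=\{(x,y)\in X^2:uy\in D\,ux\}
$$
is an equivalence relation.

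*Step 1: the factor.* Fix $o\in X$. We claim that $R_X=\{(ao,bo):(a,b)\in R\}$.

Suppose $\mathbf pa^{[d]}=(a,b_*)$, with $\mathbf p\in\Theta$ and $a\in\Gamma_v$. The element $\mathbf k=u^{[d]}\mathbf pv^{[d]}$ lies in $\Theta\cap\Gamma_u^{[d]}$ and satisfies $\mathbf k(ua)^{[d]}=(ua,(ub)_*)$. So $\mathbf k=(u,\alpha_*)$ with $\alpha=(ub)(ua)^{-1}$. Thus $\alpha\in D$ and $(ao,bo)\in R_X$.

Conversely, let $uy=\alpha x$ with $\alpha\in D$. Choose $a\in M$ with $ao=x$, and $v,w\in J$ with $va=a$ and $wy=y$. Then
$$
\tilde w\,v^{[d]}\,(u,\alpha_*)=(v,(w\alpha)_*)\in\Theta .
$$
So $(a,w\alpha a)\in R$, and $w\alpha ao=y$. This proves the claim.

By Lemma 5.5, $R_X$ is closed and invariant. Let $\pi:X\to Y=X/R_X$ be the quotient map. Since $(x,ux)\in R_X$ for every $x$, the idempotent $u$ acts trivially on $Y$. Hence every point of $Y\times Y$ is minimal.

*Step 2: recurrence in the face group.* For a nonempty open set $B\subseteq X$, put
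$$
\mathcal R(B)=\Big\{f\in\mathcal F:\bigcap_{\epsilon\in Q}f_\epsilon^{-1}B\ne\emptyset\Big\},
\qquad\text{and let}\qquad
\Sigma=\bigcap_B\overline{\mathcal R(B)}\subseteq\overline{\mathcal F}.
$$
If $f\in\mathcal R(B)$, then $f\,\mathcal R(\bigcap_\epsilon f_\epsilon^{-1}B)\subseteq\mathcal R(B)$, so $f\Sigma\subseteq\overline{\mathcal R(B)}$. Hence $\Sigma$ is a closed semigroup. Lemma 5.2 for $(X,\mu)$ shows that $\Sigma$ contains every $[v]_i$, and so every $\tilde v$, with $v\in J$.

We claim that $(e,\alpha_*)\in\Sigma$ for every $\alpha\in D$. By Lemma 2.3, it suffices to prove $\tilde{\mathbf k}\in\Sigma$ for each $\mathbf k\in\Theta\cap\Gamma_u^{[d]}$ supported on some $F_i$.

Let $\mathcal O\ni\mathbf k$ be open, and let $B_1,\dots,B_n\subseteq X$ be nonempty open sets. Put
$$
B=B_1\times\dots\times B_n\times X\times X\times\cdots\subseteq Z .
$$
The set $\{\mathbf p:\mathbf pu^{[d]}\in\mathcal O\}$ is an open neighbourhood of $\mathbf k\in\Theta$, and $\lambda_u(B\times B)>0$. So there is $h'\in\mathcal H$ with
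$$
h'u^{[d]}\in\mathcal O,\qquad\lambda_u\big((B\times B)^{h'}\big)>0 .
$$
As $g\to u$, we have $h'g^{[d]}\to h'u^{[d]}$ and $(e,g)\nu_\Delta\to\lambda_u$. Since $(B\times B)^{h'}$ is open, there are $g\in G$ and $\zeta\in Z$ with $h:=h'g^{[d]}\in\mathcal O$ and $(\zeta,g\zeta)\in(B\times B)^{h'}$. The latter condition means that
$$
h_\epsilon h_{\mathbf 0}^{-1}\zeta\in B\quad\text{and}\quad h_\epsilon\zeta\in B\qquad(\epsilon\in Q).
$$
Every coordinate of $\sigma_ih$ and of $\sigma_i\phi_ih$ has the form $h_\epsilon h_{\mathbf 0}^{-1}$ or $h_\epsilon$. So both $\sigma_ih$ and $\sigma_i\phi_ih$ lie in $\mathcal R(B_1)\cap\dots\cap\mathcal R(B_n)$.

Let $\mathcal O$ shrink to $\mathbf k$, let the finite family $\{B_1,\dots,B_n\}$ grow, and pass to a subnet. We obtain a net $h^j\to\mathbf k$ such that $\sigma_ih^j$ and $\sigma_i\phi_ih^j$ both converge to elements of $\Sigma$. Lemma 2.2, with $\mathbf r=e^{[d]}$, proves the claim.

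*Step 3: property $(\star)$.* Let $\pi x=\pi x'$, so that $ux'=\alpha x$ for some $\alpha\in D$. Choose $w\in J$ with $wx'=x'$. Then $\mathbf p=\tilde w\,(e,\alpha_*)$ lies in $\Sigma$, and $\mathbf px^{[d]}=(x,x'_*)$.

Let $z\in X$, and let $B$ be an open neighbourhood of $z$. Since $\mathbf p\in\overline{\mathcal R(B)}$, there are $f\in\mathcal F$ and $b\in X$ such that $fb^{[d]}\in B^{[d]}$ and $fx^{[d]}$ lies in any prescribed neighbourhood of $(x,x'_*)$. Hence $((x,x'_*),z^{[d]})\in W_x$. ∎

This completes the proof of Theorem A.

## 6. Proofs of Theorems B and C

Theorem B follows at once from Theorem A and the next proposition.

**Proposition 6.1.** *In every minimal metric flow, the conclusion of Theorem B holds with $\mathbf{SRP}^{[d]}$ in place of $\mathbf{RP}^{[d]}$.*

*Proof.* Suppose that (V) holds. Using the points $b=(f^n_{\mathbf 1})^{-1}z_{\mathbf 1}$ in the definition of $W_x$, we get $((x,\mathbf a),(y,\mathbf a))\in W_x$, where $\mathbf a=(z_\epsilon)_{\epsilon\in Q_*}$. Lemma 2.4(b) gives $\mathbf r\in\overline{\mathcal F}$ with $\mathbf r(y,\mathbf a)=y^{[d]}$. Then $\mathbf r(x,\mathbf a)=(x,y_*)$, so $(x,y)\in\mathbf{SRP}^{[d]}$. This proves (2)⇒(1). The implication (3)⇒(2) is trivial.

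It remains to construct $\mathcal Z_x$ so that (1)⇒(3). For an open set $U\subseteq X$ and $n\ge1$, let $\mathcal Z(U,n)$ be the set of $\mathbf z\in\mathcal C_x$ for which some $f\in\mathcal F$ satisfies
$$
f_{\mathbf 1}^{-1}z_{\mathbf 1}\in U,\qquad
\operatorname{dist}(f_\epsilon x,z_\epsilon)<\tfrac1n,\qquad
\operatorname{dist}(f_\epsilon f_{\mathbf 1}^{-1}z_{\mathbf 1},z_\epsilon)<\tfrac1n\qquad(\epsilon\in Q_*).
$$
This set is open in $\mathcal C_x$. We show that it is dense whenever $U$ contains a point $y$ with $(x,y)\in\mathbf{SRP}^{[d]}$.

Let $\mathcal N\subseteq\mathcal C_x$ be a nonempty open set of diameter less than $1/(2n)$ in the maximum metric. Let $\operatorname{pr}:\mathcal C_x\to X$ be the surjection $\mathbf z\mapsto z_{\mathbf 1}$. Choose a compact set $\mathcal N_0\subseteq\mathcal N$ with nonempty interior. Since $\mathcal C_x$ is $\mathcal F$-minimal, finitely many $\mathcal F$-translates of $\mathcal N_0$ cover it. So finitely many $G$-translates of the closed set $\operatorname{pr}\mathcal N_0$ cover $X$. Therefore the interior $N$ of $\operatorname{pr}\mathcal N$ is nonempty.

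We have $(x,y_*)\in\mathcal C_x$. By minimality, choose $f'\in\mathcal F$ with $\mathbf c=f'(x,y_*)\in\mathcal N\cap\operatorname{pr}^{-1}N$. Then $(\mathbf c,f'y^{[d]})\in W_x$, and $f'y^{[d]}$ equals $y$ at $\mathbf 0$ and agrees with $\mathbf c$ on $Q_*$. So there are $f\in\mathcal F$ and $y'\in U$ such that $f_{\mathbf 1}y'\in N$, and such that $f_\epsilon x$ and $f_\epsilon y'$ are within $1/(2n)$ of $c_\epsilon$ for all $\epsilon\in Q_*$. Choose $\mathbf z\in\mathcal N$ with $z_{\mathbf 1}=f_{\mathbf 1}y'$. Then $\mathbf z\in\mathcal Z(U,n)$, which proves density.

Fix a countable base of $X$. Let $\mathcal Z_x$ be the intersection of the sets $\mathcal Z(U,n)$, over all $n$ and all basic sets $U$ meeting $\{y:(x,y)\in\mathbf{SRP}^{[d]}\}$. By Baire's theorem it is a dense $G_\delta$ subset of $\mathcal C_x$.

Let $\mathbf z\in\mathcal Z_x$ and $(x,y)\in\mathbf{SRP}^{[d]}$. Take basic neighbourhoods $U_n$ shrinking to $y$, and let $f^n$ witness $\mathbf z\in\mathcal Z(U_n,n)$. This sequence satisfies (V). ∎

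**Proof of Theorem C(a).** For $U$ in a countable base of $X$, define the open set
$$
A(U)=\{x':\ \text{there are }f\in\mathcal F,\ y'\in U\text{ with }f_\epsilon x',\,f_\epsilon y'\in U\text{ for all }\epsilon\in Q_*\}.
$$
If $(x,y)\in\mathbf{RP}^{[d]}$, then Lemma 2.4(b) gives $((x,y_*),y^{[d]})\in W$, as in the previous proof. Hence $x\in\overline{A(U)}$ for every basic $U\ni y$.

Suppose that $x$ lies outside the meagre set $\bigcup_U\partial A(U)$. Then $x\in A(U)$ for every basic $U\ni y$, which means that $(x,y)\in\mathbf{SRP}^{[d]}$. Now apply Proposition 6.1. ∎

**Proof of Theorem C(b).** Let $G$ be the countable group of increasing piecewise linear homeomorphisms $g$ of $\mathbb R$ that have rational break points and satisfy $g(\mathbb Q)=\mathbb Q$ and $g(t+1)=g(t)+1$.

Let $L$ be the real line with each rational $r$ replaced by two points $r^-<r^+$, with the order topology. Put $X=L/3\mathbb Z$. This is a Cantor set, and the clopen intervals $[r^+,s^-]$ form a base. The group $G$ acts on $X$, with $g(r^\pm)=g(r)^\pm$. The action is minimal, because the rational translations already act minimally. Let $\theta:X\to\mathbb R/3\mathbb Z$ be the natural factor map. We use two facts.

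(i) If $r,s$ are rational and $0<s-r<1$, then $(r^+,s^+)$ is proximal, and so belongs to every $\mathbf{RP}^{[d]}$. Indeed, for each $k\geq 2$, some $g\in G$ fixes $r$ and sends $s$ to $r+1/k$.

(ii) If $\theta b-\theta a\in[1,2]$ modulo $3$, then the same holds for $(ga,gb)$ for all $g\in G$, because $g$ is increasing and commutes with integer translations. In particular, $\theta ga$ and $\theta gb$ are always at distance at least $1$.

By (i), the pairs $(0^+,(3/4)^+)$ and $((3/4)^+,(3/2)^+)$ lie in every $\mathbf{RP}^{[d]}$. Fact (ii) applies throughout a neighbourhood of $(0^+,(3/2)^+)$, so this pair lies in no $\mathbf{RP}^{[d]}$. Thus no $\mathbf{RP}^{[d]}$ is transitive.

Now let $x=0^+$, $y=1^+$ and $U=[1^+,2^-]$. The pairs $((2/n)^+,(1+1/n)^+)$, $n\geq2$, satisfy (i) and converge to $(x,y)$. So $(x,y)\in\mathbf{RP}^{[d]}$ for every $d$.

Suppose that (V) held for some $d$ and some pair $(x,y')$ with $y'\in U$. Since $U$ is open, the points $b_n=(f^n_{\mathbf 1})^{-1}z_{\mathbf 1}$ would eventually lie in $U$. Both $f^n_{\mathbf 1}x$ and $f^n_{\mathbf 1}b_n$ would converge to $z_{\mathbf 1}$, which contradicts (ii). ∎
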